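\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{claim}[definition]{Claim}
\numberwithin{equation}{section}

\newcommand{\rs}{r^*}
\newcommand{\eb}{e_{\mathrm{blue}}}

\title[Restricted size Ramsey number for cycles]
{The restricted size Ramsey number for a pair of cycles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rs(H_1,H_2)$ be the least size of a graph $G$ of order $r(H_1,H_2)$ with $G\to(H_1,H_2)$. \L{}uczak, Polcyn, and Rahimi used the Regularity Lemma to prove that
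$$\rs(C_n,C_k)=\lceil (n+1)(2n-1)/2\rceil$$
for large $n$ and odd $k$, $3\le k\le n$. We give a short, self-contained proof in which the paths and cycles are built greedily and all values of $k$ are handled at once.
\end{abstract}

\maketitle

\section{Introduction}

We write $G\to(H_1,H_2)$ if every red--blue coloring of the edges of $G$ contains a red $H_1$ or a blue $H_2$. The least order of such a graph $G$ is the Ramsey number $r(H_1,H_2)$, and its least number of edges is the size Ramsey number. The Ramsey numbers for pairs of cycles were found by Rosta~\cite{R} and by Faudree and Schelp~\cite{FS}; in particular, $r(C_n,C_k)=2n-1$ if $n\ge4$ and $k$ is odd, $3\le k\le n$. The size Ramsey numbers of paths and cycles grow linearly, as was shown by Beck~\cite{B} and by Haxell, Kohayakawa, and \L{}uczak~\cite{HKL}, respectively.

This note concerns the restricted size Ramsey number $\rs(H_1,H_2)$, the least number of edges in a graph $G\to(H_1,H_2)$ with exactly $r(H_1,H_2)$ vertices. We give a new proof of the following result of \L{}uczak, Polcyn, and Rahimi~\cite{LPR}.

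\begin{theorem}\label{thm:main}
If $n$ is sufficiently large, then for all odd $k$ with $3\le k\le n$,
$$\rs(C_n,C_k)=\lceil (n+1)(2n-1)/2\rceil\,.$$
\end{theorem}

The difficult half is the upper bound. In~\cite{LPR} it is obtained by showing that a bad coloring of a pseudorandom graph must be nearly extremal, and then ruling out nearly extremal colorings. The first step uses the Regularity Lemma, the connected matching method of \L{}uczak~\cite{L}, a theorem of Benevides {\it et al.}~\cite{Ben} on colorings of graphs of large minimum degree, and separate arguments for short and long cycles $C_k$.

We keep the two steps but need none of these tools. Instead, we find in one of the colors many tiny connected sets, each dominating almost all vertices. They let us join disjoint paths of this color into one long path, and a fan closes it into a cycle of any prescribed length. The construction can fail only if some set of about $n$ vertices is almost monochromatic. We also replace the switching procedure that produces the graph in~\cite{LPR} by a random circulant, whose degrees need almost no correction. The only outside result in the proof of the upper bound is the bounded differences inequality, so the threshold for $n$, although large, is not of tower type.

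In Section~\ref{sec:main} we reduce Theorem~\ref{thm:main} to Lemmata~\ref{l:stab} and~\ref{l:exact}. Section~\ref{sec:G} describes the graph we color, and the two lemmata are proved in Sections~\ref{sec:stab} and~\ref{sec:exact}.

Let us add a few remarks on related work and on the origin of the ideas. We show in fact that one of the colors contains cycles of \emph{all} lengths from $3$ to $n$. For almost complete graphs on $2n-1$ vertices this was proved by Nikiforov and Schelp~\cite{NS}. Monochromatic cycles in random graphs were studied, by means of sparse regularity, by Ara\'ujo, Pavez-Sign\'e, and Sanhueza-Matamala~\cite{A}.

The lower bound is taken from~\cite{LPR}. Section~\ref{sec:exact} adapts the last section of that paper, including the analysis of one exceptional vertex and the use of the insertion argument of Chv\'atal and Erd\H{o}s~\cite{CE}. The main new part is Section~\ref{sec:stab}, and its ingredients have precedents too. Connected dominating sets were grown greedily by Duchet and Meyniel~\cite{DM}, and small dominating sets were used to link paths in tournaments by K\"uhn, Lapinskas, Osthus, and Patel~\cite{KLOP}. The passage from codegrees to edge distribution in Section~\ref{sec:G} goes back to Thomason~\cite{T}.

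\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout, $n$ is sufficiently large and the constants in $O(\cdot)$ are absolute. All definitions and facts stated for one color apply to the other one as well. For vertex sets $X$ and $Y$, which may intersect, $e(X,Y)$ is the number of pairs $(x,y)\in X\times Y$ such that $xy$ is an edge, and $\eb(X,Y)$ counts those for which this edge is blue.

We color an \emph{$n$-balanced} graph. Such graphs are defined and constructed in Section~\ref{sec:G}; they have $2n-1$ vertices and $\lceil (n+1)(2n-1)/2\rceil$ edges. A color is \emph{rich} if it contains a cycle of each length from $3$ to $n$. The next definition says what we mean by `almost monochromatic'.

\begin{definition}
Let $m\ge n^{0.7}$ be an integer. A pair $(A,B)$ of vertex sets is \emph{$m$-red} if
$$\eb(X,Y)\le |X||Y|/12\quad\text{for all $X\subseteq A$ and $Y\subseteq B$ with $|X|,|Y|\ge m$.}$$
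A set $U$ is \emph{$m$-red} if the pair $(U,U)$ is.
\end{definition}

This property is symmetric in $A$ and $B$, and it survives passing to subsets or increasing~$m$. In both lemmata below, $m=48\lceil n^{0.9}\rceil$ and the edges of an $n$-balanced graph are colored red and blue.

\begin{lemma}\label{l:stab}
If no set of $n-m$ vertices is $m$-red or $m$-blue, then one of the colors is rich.
\end{lemma}

\begin{lemma}\label{l:exact}
If some set of $n-m$ vertices is $m$-red or $m$-blue, then one of the colors is rich.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rich color contains both $C_n$ and $C_k$. Hence, by the two lemmata, $G\to(C_n,C_k)$ for every $n$-balanced graph $G$, which gives the upper bound.

A graph with $2n-1$ vertices and fewer edges has a vertex $v$ of degree at most $n$. Choose a set $U$ of $n-1$ vertices other than $v$ so that $v$ has at most one neighbor outside $U$. Color the edges leaving $U$ blue and the remaining ones red. The blue graph is bipartite, so it contains no $C_k$. A red $C_n$ would have to pass through all $n$ vertices outside $U$, and $v$ has too few neighbors among them.
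\end{proof}

\section{$n$-balanced graphs}\label{sec:G}

We require only that degrees and codegrees are right. Here $N(v)$ is the neighborhood of $v$.

\begin{definition}
A graph $G=(V,E)$ on $2n-1$ vertices is \emph{$n$-balanced} if
\begin{enumerate}[label=\upshape(\Alph*)]
\item\label{it:deg} all degrees equal $n+1$, except that for even $n$ one of them equals $n+2$;
\item\label{it:codeg} $\big||N(v)\cap N(w)|-n/2\big|\le n^{0.6}$ for all distinct $v,w\in V$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:exist}
An $n$-balanced graph exists for every large $n$.
\end{lemma}

\begin{proof}
We use the bounded differences inequality~\cite{McD}: if a function of at most $n$ independent random variables changes by at most $c$ when one variable is altered, then it deviates from its mean by $\lambda$ or more with probability at most $2\exp(-2\lambda^2/(c^2n))$.

Let $T$ be a uniformly random subset of $\{2,\dots,n-1\}$, and join $v,w\in\mathbb Z_{2n-1}$ if $v-w\in\pm T$. This graph is $2|T|$-regular. Fix $v\ne w$. A vertex $z$ is their common neighbor with probability $1/4$, unless $z\in\{v,v\pm1,w,w\pm1\}$ or $2z=v+w$. So the number of common neighbors has mean $n/2+O(1)$, and it changes by at most $4$ when one element enters or leaves $T$. Thus the probability that for some pair it deviates from the mean by $n^{0.6}/2$ or more is at most $4n^2\exp(-n^{0.2}/32)$. On the other hand, $|T|=\lfloor n/2\rfloor$ with probability of order $n^{-1/2}$. Hence we can fix $T$ of this size for which no such deviation occurs.

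Now add the edges $\{i,i+1\}$, for all $i$ if $n$ is odd, and for $i=0,2,\dots,2n-2$ if $n$ is even. This gives~\ref{it:deg}. Each codegree grows by at most $4$, so \ref{it:codeg} holds too.
\end{proof}

From now on $G=(V,E)$ is an $n$-balanced graph with edges colored red and blue.

\begin{fact}\label{f:mix}
If $|X|,|Y|\ge n^{0.7}$, then $e(X,Y)\ge|X||Y|/3$.
\end{fact}

\begin{proof}
Let $y=|Y|$ and $d_v=|N(v)\cap Y|$. By \ref{it:deg} and \ref{it:codeg}, we have $\sum_v d_v\ge (n+1)y$ and $\sum_v d_v^2\le (n+2)y+(n/2+n^{0.6})y^2$. Therefore
$$\sum_{v\in V}(d_v-y/2)^2\le (n+2)y+n^{0.6}y^2\le 2n^{0.6}y^2,$$
and the Cauchy--Schwarz inequality gives $|e(X,Y)-|X|y/2|\le (2n^{0.6}|X|)^{1/2}y\le|X|y/6$.
\end{proof}

\begin{fact}\label{f:red}
Let $m,t\ge n^{0.7}$ be integers.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{f:i} If $(A,B)$ is $m$-red, $Y\subseteq B$, and $|Y|\ge m$, then fewer than $m$ vertices of $A$ have fewer than $|Y|/4$ red neighbors in $Y$.
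\item\label{f:ii} If every vertex of $A$ has at most $t$ blue neighbors in $B$, then $(A,B)$ is $12t$-red.
\item\label{f:iii} If $U$ contains no blue path on $t$ vertices, then $U$ is $48t$-red.
\end{enumerate}
\end{fact}

\begin{proof}
A set $X$ of $m$ exceptions to \ref{f:i} would satisfy $e(X,Y)<(1/4+1/12)|X||Y|$, contrary to Fact~\ref{f:mix}. Part \ref{f:ii} follows from $\eb(X,Y)\le t|X|$. In \ref{f:iii}, every nonempty subgraph of the blue graph on $U$ has a vertex of degree less than $t$, so every $Z\subseteq U$ spans at most $t|Z|$ blue edges. Hence $\eb(X,Y)\le 2t(|X|+|Y|)\le|X||Y|/12$ for all $X,Y\subseteq U$ of size at least $48t$.
\end{proof}

In an $m$-red pair, paths of a given length can be found one vertex at a time.

\begin{lemma}\label{l:path}
Let $(A,B)$ be $m$-red and $\ell\ge2$. Assume that either $A=B$ and $\ell\le|A|-10m$, or $A\cap B=\emptyset$ and $\ell\le2\min\{|A|,|B|\}-20m$. Let $X$ and $Y$ have at least $5m$ vertices each, where $X\subseteq A$, while $Y\subseteq A$ for odd $\ell$ and $Y\subseteq B$ for even $\ell$. Then $A\cup B$ contains a red path on $\ell$ vertices from $X$ to $Y$.
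\end{lemma}

\begin{proof}
We may assume that $|Y|=5m$. Put $S_1=X$ and $S_\ell=Y$, and for $1<i<\ell$ let $S_i$ be $A\setminus Y$ if $i$ is odd and $B\setminus Y$ if $i$ is even. We choose a red path $x_1\dots x_\ell$ with $x_i\in S_i$ so that, for $i<\ell$, the vertex $x_i$ has at least $m$ red neighbors in $U_i=S_{i+1}\setminus\{x_1,\dots,x_{i-1}\}$.

The bounds on $\ell$, and the fact that among $x_1,\dots,x_{\ell-1}$ only $x_1$ can lie in $Y$, ensure that $|U_i|\ge4m$. There are at least $m$ candidates for $x_i$, namely the vertices of $X$ if $i=1$, and the red neighbors of $x_{i-1}$ in $U_{i-1}$ otherwise. For $i<\ell$, Fact~\ref{f:red}\ref{f:i} shows that one of them has at least $|U_i|/4\ge m$ red neighbors in $U_i$. For $i=\ell$ any candidate will do.
\end{proof}

\section{Proof of Lemma~\ref{l:stab}}\label{sec:stab}

Set
$$d=\lceil n^{0.7}\rceil,\qquad t=\lceil n^{0.9}\rceil,\qquad q=\lceil n/t\rceil+1,\qquad f=2d+3,$$
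so that $m=48t$. By parts \ref{f:ii} and \ref{f:iii} of Fact~\ref{f:red}, the assumption of the lemma has the following consequence.
\begin{itemize}
\item[$(*)$] In each color, the graph induced on any set of at least $n-m$ vertices has a vertex of degree at least $t$ and a path on $t$ vertices.
\end{itemize}

A \emph{red cut} is a $12d$-red pair $(A,B)$ of disjoint sets, each of size at least $n^{0.75}$, which together cover all but at most $d$ vertices. Our first claim is a robust form of the remark that a graph or its complement is connected.

\begin{claim}\label{cl:cut}
A red cut and a blue cut cannot both exist.
\end{claim}

\begin{proof}
Given two such cuts, arrange the intersections of their sides in a $2\times2$ table. Since $n^{0.75}-d\ge24d$, each row and each column contains a set of size at least $12d$. So two such sets $X$ and $Y$ lie in different rows and different columns. The pair $(X,Y)$ is both $12d$-red and $12d$-blue, whence $e(X,Y)\le|X||Y|/6$, contrary to Fact~\ref{f:mix}.
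\end{proof}

A \emph{red linking system} consists of disjoint sets $D_1,\dots,D_q,W$ such that
\begin{itemize}
\item each $D_i$ induces a connected red graph, and $D=\bigcup_iD_i$ has at most $d$ vertices;
\item $|V\setminus W|\le 2n^{0.85}$, and every vertex of $W$ has a red neighbor in each $D_i$.
\end{itemize}
Thus, for each $i$, any two vertices of $W$ are joined by a red path through $D_i$.

\begin{claim}\label{cl:link}
If there is no blue cut, then there is a red linking system.
\end{claim}

\begin{proof}
We build the sets $D_i$ one after another, each of size at most $1+2n/d$. Together they have $O(n^{0.4})\le d$ vertices. Let $V'=V\setminus(D_1\cup\dots\cup D_{i-1})$. By $(*)$, we can start $D_i$ with a single vertex of $V'$ which has at least $t$ red neighbors in $V'$. Let $A_i$ denote the set of vertices of $V'$ with a red neighbor in the current set $D_i$, and let $B_i=V'\setminus A_i$. As long as some vertex of $A_i$ has more than $d$ red neighbors in $B_i$, add it to $D_i$. Each step keeps $D_i$ connected in red and enlarges $A_i$ by more than $d$, so there are at most $2n/d$ steps.

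At the end, $(A_i,B_i)$ is $12d$-blue by Fact~\ref{f:red}\ref{f:ii}, and $|A_i|\ge t$. As this pair is not a blue cut, $|B_i|<n^{0.75}$. Since $d+qn^{0.75}\le2n^{0.85}$, we can take $W=V\setminus\bigcup_i(D_i\cup B_i)$.
\end{proof}

A \emph{red fan} is a red path $p_1\dots p_f$ together with a vertex $u$ joined in red to all of its vertices. We call $p_1$ and $p_f$ the \emph{ends} of the fan. A fan contains cycles of all lengths from $3$ to $f+1$. Its ends are joined by the paths $p_1\dots p_jup_f$, $1\le j<f$, which have every number of vertices from $3$ to $f+1$.

\begin{claim}\label{cl:fan}
In one of the colors there are a linking system and a fan which avoids $D$ and has both ends in $W$.
\end{claim}

\begin{proof}
Suppose first that there is no cut of either color. By Claim~\ref{cl:link}, both colors have linking systems; let $U$ be the intersection of their sets $W$. Any monochromatic fan inside $U$ will do. A vertex $v\in U$ has $n-o(n)$ neighbors in $U$, so we may assume that its red neighborhood $X$ in $U$ has at least $n/3$ vertices. If $X$ contains a red path on $f$ vertices, we have a red fan. Otherwise $X$ is $48f$-blue by Fact~\ref{f:red}\ref{f:iii}, so some $u\in X$ has at least $n/12$ blue neighbors in $X$. By Lemma~\ref{l:path} these neighbors contain a blue path on $f$ vertices, and we have a blue fan.

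Now suppose that there is, say, a red cut $(A,B)$ with $|B|\ge|A|$. Claims~\ref{cl:cut} and~\ref{cl:link} give a red linking system. Let $A'=A\setminus D$, and let $B'$ consist of the vertices of $B\cap W$ with at least $|A'|/4$ red neighbors in $A'$. Fact~\ref{f:red}\ref{f:i} gives $|B'|\ge n-O(n^{0.85})\ge n-m$. So, by $(*)$, some $u\in B'$ has at least $t$ red neighbors in $B'$. The red neighborhoods of $u$ in $B'$ and in $A'$ form a $12d$-red pair of disjoint sets of size at least $n^{0.75}/8$. As $f$ is odd, Lemma~\ref{l:path} finds in this pair a red path on $f$ vertices with both ends in $B'$. Together with $u$ it is the required fan.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stab}]
Say that the color in Claim~\ref{cl:fan} is red. Choose greedily $q-1$ disjoint red paths on $t$ vertices each, lying in $W$ and avoiding the fan. This is possible by $(*)$: before each choice the earlier paths cover fewer than $n$ vertices, so at least $n-O(n^{0.85})\ge n-m$ vertices are available. Join these paths through $D_1,\dots,D_{q-2}$ into one red path $Q$. It has at least $n$ vertices, and its ends, as well as all but at most $d$ of its vertices, lie in $W$.

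The fan contains the cycles of length at most $f+1$, so let $f+1<\ell\le n$. Take the shortest initial segment of $Q$ which has at least $\ell-f$ vertices and ends in $W$. It has at most $\ell-f+d$ vertices. Join its ends to the ends of the fan through $D_{q-1}$ and $D_q$. We get a red path from $p_1$ to $p_f$ whose interior avoids the fan and has $j$ vertices, where $\ell-f\le j\le\ell-f+2d$. Since $3\le\ell-j\le f$, the fan contains a path from $p_1$ to $p_f$ on exactly $\ell-j$ vertices. The two paths form a red $C_\ell$, so red is rich.
\end{proof}

\section{Proof of Lemma~\ref{l:exact}}\label{sec:exact}

Let $K$ be a set of $n-m$ vertices which is, say, $m$-blue. Suppose for a contradiction that there is no red $C_a$ and no blue $C_b$, where $3\le a,b\le n$. In the next two claims $\mu$ is any integer with $m\le\mu\le n/1000$.

\begin{claim}\label{cl:blue}
Let $U$ be a $\mu$-blue set of $n-\mu$ vertices, and let $U^*$ be the set of all vertices with at least $30\mu$ blue neighbors in $U$. Then $|U^*|\le n-1$. If equality holds, then no vertex outside $U^*$ has two blue neighbors in $U^*$.
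\end{claim}

\begin{proof}
Put $h=n-11\mu$. By Fact~\ref{f:red}\ref{f:i} there is a vertex $v\in U\cap U^*$. Applying Lemma~\ref{l:path} to $U\setminus\{v\}$, with both ends in the blue neighborhood of $v$, we find in $U$ blue cycles of all lengths from $3$ to $h$. In particular, $b>h$.

Let $C$ be a blue cycle of length less than $n$ with at least $n-12\mu$ vertices in $U$, and let $u\in U^*\setminus V(C)$. Orient $C$ and write $x^+$ for the successor of $x$. At most $11\mu$ vertices of $U$ are not on $C$, and at most $12\mu$ vertices of $C$ are not in $U$. So $u$ has at least $\mu$ blue neighbors $x$ on $C$ with $x^+\in U$. By Fact~\ref{f:red}\ref{f:i}, for two of them, $x$ and $y$, there is a blue edge $x^+y^+$. Replacing $xx^+$ and $yy^+$ by $xu$, $uy$, and $x^+y^+$ gives a blue cycle on $V(C)\cup\{u\}$.

Thus, if $C$ is a blue cycle of length $h$ with at least $h-3$ vertices in $U$, we can insert into it the missing vertices of $U^*$ one at a time. The length never reaches $b$, so
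\begin{equation}\label{eq:ins}
|V(C)\cup U^*|\le n-1.
\end{equation}
Taking $C$ inside $U$ proves the first assertion. If $s\notin U^*$ has two blue neighbors $u_1,u_2\in U^*$, then Lemma~\ref{l:path} gives a blue path on $h-3$ vertices in $U\setminus\{s,u_1,u_2\}$ from a blue neighbor of $u_1$ to a blue neighbor of $u_2$. It extends to a blue cycle of length $h$ through $s$, and \eqref{eq:ins} yields $|U^*|\le n-2$.
\end{proof}

\begin{claim}\label{cl:red}
Let $(A,B)$ be a $\mu$-red pair of disjoint sets of size at least $n-\mu$. Then no vertex has $5\mu$ red neighbors in each of $A$ and $B$, and the ends of a red edge have fewer than $5\mu$ common red neighbors in $A$.
\end{claim}

\begin{proof}
Even after two vertices are deleted, Lemma~\ref{l:path} applies to $(A,B)$ for all $2\le\ell\le n$. By Fact~\ref{f:red}\ref{f:i}, some $v\in B$ has at least $5\mu$ red neighbors in $A$. If $a$ were even, a red path on $a-1$ vertices between two of them, avoiding $v$, would give a red $C_a$. So $a$ is odd.

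A vertex with $5\mu$ red neighbors on each side would now close a red path on $a-1$ vertices from $A$ to $B$ into a red $C_a$. Likewise, a red edge with $5\mu$ common red neighbors in $A$ would close a red path on $a-2$ vertices which starts and ends among these neighbors (for $a=3$ the path is a single vertex).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:exact}]
We first find a second almost blue set. Define $K^*$ as in Claim~\ref{cl:blue} with $\mu=m$, and put $B=V\setminus(K\cup K^*)$. Since $|K^*|\le n-1$ and, by Fact~\ref{f:red}\ref{f:i}, $|K\setminus K^*|<m$, we have $|B|\ge n-m$. Every vertex of $B$ has fewer than $30m$ blue neighbors in $K$, so the pair $(B,K)$ is $360m$-red. Hence all but at most $360m$ vertices of $B$ have at least $|K|/4$ red neighbors in $K$. By Claim~\ref{cl:red}, each of these vertices has fewer than $1800m$ red neighbors in $B$, so by Fact~\ref{f:red}\ref{f:ii} they form a $21600m$-blue set.

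Now fix $\mu=21600m=O(n^{0.9})$. Passing to subsets, we obtain disjoint $\mu$-blue sets $V_1$ and $V_2$, of size $n-\mu$ each, such that $(V_1,V_2)$ is $\mu$-red. The sets $V_1^*$ and $V_2^*$ from Claim~\ref{cl:blue} have at most $n-1$ vertices each, so some vertex $s$ belongs to neither.

By Claim~\ref{cl:red}, every vertex outside $V_1^*\cup V_2^*$ has fewer than $35\mu$ neighbors in one of the sets $V_1$, $V_2$. Say that for $s$ this set is $V_2$. Fewer than $2\mu$ vertices lie outside $V_1\cup V_2$, and $|N(s)|>|V_1|$, so $N(s)$ and $V_1$ differ in $O(\mu)$ vertices. By \ref{it:codeg}, every vertex $w\neq s$ has $n/2+O(\mu)$ neighbors in $V_1$, and then, by \ref{it:deg}, also $n/2+O(\mu)$ neighbors in $V_2$. Therefore $w\in V_1^*\cup V_2^*$. It follows that $V_1^*$ and $V_2^*$ partition $V\setminus\{s\}$ into two sets of size $n-1$.

As $s$ has degree at least $n+1$, it has at least two neighbors in $V_2^*$. By Claim~\ref{cl:blue}, it is joined to one of them, $w$, by a red edge. The vertices $s$ and $w$ have $n/2+O(\mu)$ common neighbors in $V_1$. Since neither belongs to $V_1^*$, all but at most $60\mu$ of these are common red neighbors. This contradicts Claim~\ref{cl:red}.
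\end{proof}

\end{document}
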